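\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}(d)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sh}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Sampling with Stochastic Gradient Oracles in All Dimensions:\\
A Dimension-Free Noise Cost}}
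\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the cost of gradient noise in sampling
smooth strongly log-concave distributions. Let the potential be $\mu$-strongly
convex and $L$-smooth on $\R^d$, put $\kappa=L/\mu$, and let the gradient oracle
be conditionally unbiased with total variance at most $\sigma^2$. We reach
total-variation error $\eps$ with
$O(\sigma^2/(\mu\eps))+\widetilde O(\kappa d^{1/3})$ expected queries. The first
term hides no dimension, condition number or logarithm, and it matches the known
lower bound. Earlier upper bounds multiply it by $\widetilde O(\kappa\sqrt d)$ or
by $d^{\Omega(d)}$.

A second sampler uses $d^{O(1)}(\log(1+\kappa)+\log r+\sigma^2/(\mu\eps))$
expected queries when the mode lies within $r/\sqrt\mu$ of the origin, $r\ge1$.
This is the fixed-dimensional rate of Ou and Wang with a polynomial constant in
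place of a superexponential one, and with the radius removed from the noise term.
Given exact gradients, it returns an exact sample.
\end{abstract}

\section{Introduction}

A sampler for a density proportional to $e^{-f}$ often sees only noisy gradients
of $f$, such as minibatch gradients of a log-posterior \cite{WT}. Suppose that
$f$ is $\mu$-strongly convex and $L$-smooth, and that only the variance
$\sigma^2$ of the noise is controlled. Then total-variation (TV) accuracy $\eps$
requires $\Omega(\sigma^2/(\mu\eps))$ queries \cite{CCDR,OW}. This lower bound
comes from a shift in one coordinate, so it involves neither the dimension $d$
nor the condition number $\kappa=L/\mu$.

The known upper bounds are not of this form. Chen, Chewi, Daskalakis and Rakhlin
\cite{CCDR} obtain $\widetilde O(\kappa\sqrt d\,[1+\sigma^2/(\mu\eps)])$.
Ou and Wang \cite{OW} separate curvature from noise and prove the bound
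$C_d(\log(1+\kappa)+\sigma^2/(\mu\eps))$, which is tight for fixed $d$. Their
rejection sampler has a guaranteed acceptance probability of only $d^{-\Omega(d)}$,
and the resulting constant $C_d$ exceeds $d^{3d/2}$.

In both results, the statistical cost is paid once for every step or trial of
the sampler. Whether this is necessary is not obvious. For a Gaussian with
unknown mean, all replies can be averaged. For a general potential, the sampler
must visit many points, and errors accumulate along the way. This suggests the
following question.
\begin{center}
\emph{Is the cost of gradient noise $\sigma^2/(\mu\eps)$ in every dimension, and does\\
the fixed-dimensional rate hold with a constant polynomial in $d$?}
\end{center}

\paragraph{Our contributions.}
We answer both parts affirmatively in the model of \cite{OW}, which allows
history-dependent noise and measures worst-case expected cost.
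\begin{enumerate}[leftmargin=*]
\item We prove the bound $C\sigma^2/(\mu\eps)+\widetilde O(\kappa d^{1/3})$ with
an absolute constant $C$ (Theorem~\ref{thm:free}). Whenever the first term
dominates, this determines the minimax complexity up to absolute constants.
\item We prove the upper bound of \cite{OW}, for all parameter values, with
$C_d=d^{O(1)}$ (Theorem~\ref{thm:poly}).
\item We settle the joint dependence on noise and initial radius in fixed
dimension for $\kappa\ge2$, a question raised in \cite{OW}. We also give an exact
gradient-only sampler whose expected query count is polynomial in $d$ and
logarithmic in $\kappa$ (Section~\ref{sec:exact}).
\end{enumerate}

\subsection{Closest related work}
The model and all the lower bounds we use are those of \cite{OW}. Their noise
lower bound adapts the rare-reply construction of \cite{CCDR}. Our results are
upper bounds. Theorem~\ref{thm:poly} implies the minimax upper bound of
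\cite{OW}. Theorem~\ref{thm:free} improves both terms of the bounded-variance
bound of \cite{CCDR} in expected cost, for strongly convex potentials. That
paper also treats nonconvex potentials, which we do not.

With exact gradients, better dependence than $\kappa d^{1/3}$ is known
\cite{CCRZ,BPS,Cloud,OpenAI}, and we claim no improvement on those results.
Our proofs use randomized telescoping \cite{McL,RG,BZ}, randomized kinetic
Langevin integration \cite{SL}, Gaussian localization \cite{Eldan,EM}, and the
conversion of rapid mixing into perfect sampling \cite{GLMP}.
Appendix~\ref{app:related} says what is taken from each source.

\section{Model and main minimax results}

The parameters $d\ge1$, $0<\mu\le L$, $\sigma^2\ge0$, $r\ge1$ and
$0<\eps\le1/10$ are public. We write $|\cdot|$ for the Euclidean norm, $\B(x,s)$
for closed balls, and $\B=\B(0,1)$. The letter $C$ denotes an absolute constant,
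and $\poly$ a quantity bounded by $(2d)^C$. Both may change between occurrences.

\begin{definition}[Potential class]
A function $f\in C^1(\R^d)$ is admissible if
\[
 \tfrac\mu2|x-y|^2\le f(x)-f(y)-\ip{\nabla f(y)}{x-y}\le\tfrac L2|x-y|^2
 \qquad(x,y\in\R^d)
\]
and its minimizer lies in $\B(0,r/\sqrt\mu)$. The target is the law with density
proportional to $e^{-f}$.
\end{definition}
The main theorem of \cite{OW} concerns $r=1$.

\paragraph{Oracle and stopping conventions.}
The \emph{history} consists of all queries, replies and internal random draws so
far. Fresh draws are independent of it. Given the history $\mathcal H$ just
after a query $x$ is chosen, the reply $g$ satisfies
\begin{equation}\label{eq:oracle}
 \E[g\mid\mathcal H]=\nabla f(x),\qquad
 \E[|g-\nabla f(x)|^2\mid\mathcal H]\le\sigma^2 .
\end{equation}
Its law may otherwise depend on $\mathcal H$ arbitrarily. Function values are
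not available, and computation and randomness are free. Since the errors are
martingale differences, the mean of $n$ consecutive replies at one point
satisfies \eqref{eq:oracle} with $\sigma^2/n$ in place of $\sigma^2$.

In \cite{OW} the query count must also be a stopping time for the transcript of
queries and replies. We meet this requirement with their marker device. Before
each query, and before stopping, make an extra call at $0$ to signal
``continue'' or at $e_1$ to signal ``stop'', and ignore its reply. This turns
$N$ queries into $2N+1$ and only enlarges the history, so we do not mention it
again.

\paragraph{Minimax quantity and normalization.}
Let $N^\star$ be the infimum of the worst-case expected query count, over almost
surely terminating algorithms whose TV error is at most $\eps$ for every
admissible potential and oracle. We work with $V(x)=f(x/\sqrt\mu)$ and
$\pi\propto e^{-V}$. Then $V$ is $1$-strongly convex and $\kappa$-smooth, its
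minimizer satisfies $|x_\star|\le r$, and the variance ceiling is $A$, where
\[
 A=\frac{\sigma^2}{\mu},\qquad
 \Lambda=\log\frac{\kappa dr}{\eps},\qquad
 S=\log(1+\kappa)+\log r+\frac A\eps .
\]

\subsection{Sampling procedures and guarantees}

\paragraph{First sampler.}
The routine $\mathsf{Estimate}(\delta)$ approximates, to accuracy $\delta$, the
endpoint of one fixed stationary Langevin trajectory. The routine
$\mathsf{Refine}$ calls it at increasing precisions, stops at a random level,
and outputs the endpoint plus Gaussian noise, up to a small TV error. An outer
localization loop removes the Gaussian noise.

\begin{theorem}[Dimension-free noise cost]\label{thm:free}
There is an absolute constant $C$ such that, for all parameter values,
\[
 N^\star\le C\,\frac{\sigma^2}{\mu\eps}+C\kappa d^{1/3}\Lambda^5 .
\]
\end{theorem}

\paragraph{Second sampler.}
Cutting planes first round a level set. Each rejection trial then draws exactly
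from an envelope that is piecewise constant on a large cube and is evaluated
only where needed. A Poisson experiment decides acceptance.

\begin{theorem}[Polynomial constant]\label{thm:poly}
There is an absolute constant $c_0$ such that, for all parameter values,
\[
 N^\star\le(2d)^{c_0}\Bigl(\log(1+\kappa)+\log r+\frac{\sigma^2}{\mu\eps}\Bigr).
\]
\end{theorem}

For comparison we quote the minimax lower bound and the location lower bound of
\cite{OW}. They apply here because enlarging $L$, $r$ or $\sigma$ enlarges the
set of instances.

\begin{theorem}[Ou and Wang \cite{OW}]\label{thm:OW}
For all parameter values, $N^\star\ge A/(24\eps)$ and
$N^\star\ge(1+\log(1+\kappa)+A/\eps)/62$. If $\kappa\ge2$ and $r\ge64$, then
also $N^\star\ge\frac9{80}\log_8r$.
\end{theorem}

Theorems~\ref{thm:free} and~\ref{thm:OW} give, with absolute constants,
\begin{equation}\label{eq:tight}
 N^\star=\Theta\Bigl(\frac{\sigma^2}{\mu\eps}\Bigr)
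 \qquad\text{whenever}\qquad
 \frac{\sigma^2}{\mu\eps}\ge\kappa d^{1/3}\Lambda^5 .
\end{equation}
For any $d,\kappa,r$ and $\sigma>0$, this condition holds for all sufficiently
small $\eps$. Sections~\ref{sec:sketch1} and~\ref{sec:sketch2} outline the two
arguments. The full proofs are in Appendices~\ref{app:free} and~\ref{app:poly}.

\section{Upper bound: randomized refinement and localization}\label{sec:sketch1}

\paragraph{Upper bound: idea.}
Estimating a point to accuracy $\delta$ costs $A/\delta^2$ queries. Drawing from
a unit Gaussian centered at that point is cheaper. Once the center is known to
accuracy $\delta$, further information changes the law by only $O(\delta)$, so
it is needed only with probability $O(\delta)$. Summing $\delta\cdot A/\delta^2$
over dyadic $\delta\ge\eps$ gives $A/\eps$.

\paragraph{Proof sketch.}
Let $u_j$ estimate a point $\xi$ to accuracy about $2^{-j}$. For $p_j=2^{-j}$,
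the measure $\N(u_j,I)-(1-p_j)\N(u_{j-1},I)$ is nonnegative up to a small tail.
Hence the finest Gaussian is nearly a mixture whose $j$th component has weight
at most $p_j$ and depends only on $u_{j-1},u_j$ (Lemma~\ref{lem:refine}). The
estimates need not be unbiased. Confidence is amplified according to the
distance from the \emph{last} level, which avoids a logarithmic loss.

We take $\xi$ to be the endpoint of a stationary kinetic Langevin diffusion
driven by a fixed Brownian path. By synchronous contraction, the gradient errors
are averaged along the whole trajectory. So $\xi$ can be estimated with
$O(A\delta^{-2})+\widetilde O(\kappa d^{1/3}\delta^{-2/3})$ queries
(Lemma~\ref{lem:solver}). This yields a sample from $\pi*\N(0,I)$. Conditioning
on that sample doubles the strong convexity, and so halves the normalized
variance. Repeating the construction removes the smoothing, and the noise costs
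form a geometric series.

\section{Upper bound: an exact envelope at polynomial cost}\label{sec:sketch2}

\paragraph{Upper bound: idea.}
The exponential constant in \cite{OW} comes from an explicit radial proposal.
We use an envelope with exponentially many cells and constant acceptance
probability. The sampler evaluates only polynomially many cells on average.

\paragraph{Proof sketch.}
After rounding (Lemma~\ref{lem:round}), the potential has a convex
$\poly$-Lipschitz minorant $W$ with comparable partition function. Its values
can be approximated from gradients along one ray. A grid walk for $e^{-W}$ mixes
in $\poly$ steps to exponentially small relative error. That error is corrected
exactly on an exponentially rare branch, which evaluates the whole grid
(Lemma~\ref{lem:envelope}). A compensated Poisson coin corrects the envelope to
the target (Lemma~\ref{lem:coin}).

All of this is designed for directional derivatives perturbed by a fixed bounded
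dither. Adding that dither to a batch mean reproduces the ideal reply, with TV
error proportional to the variance of the mean. The rounding levels and the
Poisson grid each have logarithmically many scales, but their noise costs decay
geometrically. Thus neither $\kappa$ nor $r$ enters the noise term.

\section{Exact sampling and the role of initialization}\label{sec:exact}

For a general radius, \cite{OW} has the noise term $C_dr^2A/\eps$. The factor
$r^2$ is unnecessary.

\begin{corollary}[Radius and noise are additive]\label{cor:radius}
If $\kappa\ge2$ or $r=1$, then $S/C\le N^\star\le(2d)^{c_0}S$.
\end{corollary}

\begin{corollary}[Exact gradient-only sampling]\label{cor:exact}
If $\sigma=0$, an exact sample from the target can be drawn with
$\poly\,[\log(1+\kappa)+\log(1+\sqrt\mu\,|x_f^\star|)]$ expected queries, where
$x_f^\star$ is the minimizer of $f$. No radius or accuracy input is needed.
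\end{corollary}

Both corollaries are proved in Appendix~\ref{app:complete}.

\section{Conclusion}

Gradient noise of bounded variance costs $\Theta(\sigma^2/(\mu\eps))$ expected
queries in every dimension, up to an additive term that does not depend on the
noise. The fixed-dimensional rate holds with a polynomial constant.

Three limitations remain. The two theorems use different algorithms, and we do
not prove the combined bound $O(A/\eps)+\poly\log(1+\kappa)$. The exponent $c_0$
is large and has not been optimized. Finally, our bounds are in expectation: the
first sampler makes on the order of $A/\eps^2$ queries with probability of order
$\eps$.

\appendix

\section{Extended related work}\label{app:related}

\paragraph{Exact gradients.}
Recent bounds include $\widetilde O(\kappa^{2/3}d^{1/3})$ \cite{CCRZ} and
$\widetilde O(\sqrt\kappa\,d^{1/4})$ \cite{BPS} from suitable initial laws,
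$\widetilde O(\kappa d^{1/5})$ \cite{Cloud}, and $d^{o(1)}$ for $\kappa=2$ and
$\eps=1/10$ \cite{OpenAI}. For fixed query budgets, the noiseless cost must grow
with the dimension \cite{Chewi,ZS2}, and at least linearly when $\kappa\ge d^2$
\cite{ZS1}. One therefore should not expect the entire rate to be dimension-free.

\paragraph{Refinement and Langevin integration.}
Computing a quantity only as accurately as a random decision requires is the
principle of the series method \cite{Dev}. Randomized telescoping is due to
\cite{McL,RG}, and \cite{BZ} applies it to densities of diffusions. Confidence
amplification by a metric median goes back to \cite{NY}. What we add in
Lemma~\ref{lem:refine} is a nested Gaussian mixture with dimension-free error
and no logarithmic loss.

Our integrator is a one-query variant of the randomized midpoint method
\cite{SL}, whose strong order $3/2$ is studied in \cite{CLW}. We analyze it in
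the twisted norm of \cite{CCBJ}. Wasserstein bounds with noisy gradients appear
in \cite{CCBJ,PW,XR}. We need instead a bound that holds conditionally on the
Brownian path, because the oracle may see that path. The sub-Gaussian estimate
for the score is from \cite{Neg}. The outer loop is stochastic localization
\cite{Eldan,EM} on a geometric schedule; see also \cite{Wain}.

\paragraph{Rounding and exact rejection.}
Shallow cuts near a centroid are analyzed in \cite{BV}, and level sets are
rounded for sampling in \cite{Chewi}. Grid walks for Lipschitz log-concave
weights are due to \cite{AK}. The rare brute-force correction is the idea of
\cite{GLMP}. Poisson acceptance comes from \cite{BPR,FORS}. From \cite{OW} we
take rounding by gradients at symmetric vertices with scale-dependent batches,
geometric grids along a ray, and the second-order TV cancellation for unbiased
shifts.

\section{Proof of the dimension-free noise bound}\label{app:free}

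Notation introduced in a subsection of this appendix is local to that subsection.

\subsection{From point estimates to Gaussian samples}

\begin{lemma}[Randomized refinement]\label{lem:refine}
Let $\xi\in\R^d$ and $0<\eta\le1/2$. Suppose that, for each
$\delta\in[\eta/144,1]$, a routine $\mathsf{Estimate}(\delta)$ makes at most
$a\delta^{-2}+b\delta^{-2/3}$ queries. Then the procedure $\mathsf{Refine}$
below makes at most $C(a/\eta+b\log^{5/3}(1/\eta))$ queries in expectation.

Suppose also that each run of $\mathsf{Estimate}(\delta)$, conditionally on the
history at its start, returns a point of $\B(\xi,\delta)$ with probability at
least $7/8$. Then the output of $\mathsf{Refine}$ is within $\eta$ of
$\N(\xi,I)$ in TV.
\end{lemma}

\begin{proof}
\emph{The procedure.} Put $J=\lceil\log_2(2/\eta)\rceil$. For $0\le j\le J$ let
\[
 p_j=2^{-j},\qquad m_j=J-j+1,\qquad \delta_j=\frac{p_j}{12m_j},\qquad
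 w_j=p_j\prod_{i=j+1}^J(1-p_i).
\]
The $w_j$ sum to one because $p_0=1$. Also $\delta_j/3\ge2^{-J}/36\ge\eta/144$.

At level $j$, run $\mathsf{Estimate}(\delta_j/3)$ exactly $4m_j$ times. Let
$u_j$ be the first output whose ball of radius $2\delta_j/3$ contains more than
half of the outputs, or $0$ if there is none. Put $Q_j=\N(u_j,I)$ and define
signed measures of total mass one by
\[
 \varrho_0=Q_0,\qquad \varrho_j=\frac{Q_j-(1-p_j)Q_{j-1}}{p_j}\quad(j\ge1).
\]
Now toss a fresh coin with success probability $w_j/\sum_{i\ge j}w_i$. On
success, stop and output a draw from $\bar\varrho_j$, the normalized positive
part of $\varrho_j$. Otherwise go to level $j+1$. The procedure stops at level
$j$ with probability $w_j$.

\emph{Cost.} Level $j$ is reached with probability at most $2^{1-j}$. The
expected cost is therefore at most
\[
 C\sum_{j=0}^J\bigl(a\,m_j^3\,2^j+b\,m_j^{5/3}2^{-j/3}\bigr)
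 \le C\bigl(a2^J+bJ^{5/3}\bigr).
\]

\emph{Accuracy.} Let $(u_0,\dots,u_J)$ have the law of the estimates in the run
whose coins all say ``continue'' before level $J$. Each coin is tossed after
its level is complete. Hence, conditionally on stopping at level $j$, the
actual $(u_0,\dots,u_j)$ has the corresponding marginal law, even for a
history-dependent oracle. The output law is thus $\E\sum_jw_j\bar\varrho_j$.

If more than half of the runs at level $j$ succeed, then $|u_j-\xi|\le\delta_j$.
Successive conditioning gives
\[
 \P(|u_j-\xi|>\delta_j)\le2^{4m_j}8^{-2m_j}=4^{-m_j}.
\]
We will use $\sum_jp_j4^{-m_j}\le2^{-J-1}$. For the analysis, replace $u_j$ by
$\xi$ whenever $|u_j-\xi|>\delta_j$. Only $\bar\varrho_j$ and
$\bar\varrho_{j+1}$ involve $u_j$. With $w_{J+1}=0$, the replacement changes the
output law by at most $\sum_j(w_j+w_{j+1})4^{-m_j}\le2^{-J}$.

After the replacement, $\Delta:=|u_j-u_{j-1}|\le3\delta_j=p_j/(4m_j)$. Let $Z$
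be a standard real Gaussian. Using $e^x\ge1+x$, $\Delta^2\le p_j$, and
$\E(Z-t)_+\le e^{-t^2/2}$ for $t\ge0$, the negative part of $p_j\varrho_j$ has mass
\[
 \E\bigl(1-p_j-e^{\Delta Z-\Delta^2/2}\bigr)_+
 \le\E(-\Delta Z-p_j/2)_+
 \le\Delta e^{-p_j^2/(8\Delta^2)}\le p_j4^{-m_j}.
\]
A signed measure of mass one differs on every set from its normalized positive
part by at most its negative mass. So $\sum_jw_j\bar\varrho_j$ differs from
$\sum_jw_j\varrho_j$ by at most $2^{-J-1}$ on every set. The latter sum
telescopes to $Q_J$, and $\|Q_J-\N(\xi,I)\|_\TV\le\delta_J=2^{-J}/12$. The total
error is at most $2^{1-J}\le\eta$.
\end{proof}

\subsection{Estimating a stationary trajectory}

Let $U$ be $1$-strongly convex and $\kappa$-smooth, with minimizer in $\B(0,r)$
and an oracle of variance at most $A$. Write $\pi_U\propto e^{-U}$. For
$0<\eta\le1/2$ put
\[
 \lambda=5\kappa,\quad H=4d+4\log\frac2\eta,\quad
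 T=6\log\frac{144^3(r^2+\kappa H)}{\eta^2},\quad
 \Lambda_\eta=\log\frac{e\kappa dr}{\eta}.
\]
Thus $T\le C\Lambda_\eta$ and $H\le Cd\Lambda_\eta$.

The algorithm first draws a Brownian motion $B$ on $[0,T]$, which joins the
history. For the analysis, consider the kinetic Langevin diffusion
\[
 dX_t=\lambda P_t\,dt,\qquad
 dP_t=-2\lambda P_t\,dt-\nabla U(X_t)\,dt+2\,dB_t .
\]
Start it from its invariant law $\pi_U\otimes\N(0,I/\lambda)$, with $(X_0,P_0)$
independent of the entire execution. Then $X_T\sim\pi_U$. The pair
$Z^*_t=(X_t,X_t+P_t)$ satisfies
\[
 dZ_t^*=\mathsf MZ_t^*\,dt-(0,\nabla U(X_t))\,dt+(0,2\,dB_t),\qquad
 \mathsf M(x,q)=\lambda(q-x,\;x-q).
\]
The operator $e^{t\mathsf M}$ is a symmetric contraction, given by
\begin{equation}\label{eq:semigroup}
\begin{gathered}
 e^{t\mathsf M}(x,q)=\bigl(x+\vartheta_t(q-x),\;q-\vartheta_t(q-x)\bigr),\\
 0\le\vartheta_t=\tfrac12(1-e^{-2\lambda t})\le\min\{\tfrac12,\lambda t\}.
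\end{gathered}
\end{equation}

\paragraph{The routine $\mathsf{Estimate}(\delta)$.}
Let $M=\lceil20\kappa T(TH/\delta^2)^{1/3}\rceil$, $h=T/M$ and $t_k=kh$. Note
that $4\lambda h\le1$. For $0\le k<M$ put
\[
 \omega_k=(1-h/6)^{M-1-k},\qquad
 n_k=\max\bigl\{1,\lceil288Ah\delta^{-2}\sqrt{\omega_k}\rceil\bigr\}.
\]
Start $Z_t=(x_t,q_t)$ at $0$ and evolve it by
$dZ_t=\mathsf MZ_t\,dt+(0,2\,dB_t)$, with one impulse in each interval. At time
$t_k$, draw a fresh uniform $\tau_k\in[t_k,t_{k+1}]$. At time $\tau_k$, average
$n_k$ replies at $x_{\tau_k}$ to get $\hat g_k$, and subtract $(0,h\hat g_k)$
from $Z$. Return $x_T$.

All runs share the path $B$. They read only finitely many values of the Gaussian
process $\int_0^te^{(t-s)\mathsf M}(0,2\,dB_s)$, which could equally be
generated on demand.

\begin{lemma}[Pathwise estimation]\label{lem:solver}
For $\delta\in[\eta/144,1]$, the routine makes at most
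\[
 3456A\delta^{-2}+C\kappa d^{1/3}\Lambda_\eta^{5/3}\delta^{-2/3}
\]
queries. There is an event $\mathcal G$, determined by $(X_0,P_0,B)$ and of
probability at least $1-\eta$, on which the following holds. Conditionally on
$(X_0,P_0,B)$ and the history at its start, each run satisfies
$|x_T-X_T|\le\delta$ with probability at least $7/8$.
\end{lemma}

\begin{proof}
Since $\sum_k\sqrt{\omega_k}\le12/h$, we have
\begin{equation}\label{eq:batches}
 \sum_kn_k\le M+3456A\delta^{-2},\qquad
 \sum_k\omega_k\frac{h^2A}{n_k}\le\frac{\delta^2}{24}.
\end{equation}
The first inequality gives the query bound.

\emph{The good event.} By smoothness,
$-U(x)+\ip\theta{\nabla U(x)}\le-U(x-\theta)+\kappa|\theta|^2/2$. Integrating in
$x$ gives $\E e^{\ip\theta{\nabla U(X_t)}}\le e^{\kappa|\theta|^2/2}$. Averaging
over $\theta\sim\N(0,I/(2\kappa))$ then gives
$\E e^{|\nabla U(X_t)|^2/(4\kappa)}\le2^{d/2}$. Hence
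\[
 \Xi_t:=|\nabla U(X_t)|^2/\kappa+\lambda|P_t|^2
 \qquad\text{satisfies}\qquad \E e^{\Xi_t/4}\le2^d .
\]
By the inequalities of Jensen and Markov, the event
$\mathcal G=\{\Xi_0\le H,\ \int_0^T\Xi_t\,dt\le TH\}$ has probability at least
$1-\eta$. From now on condition on $(X_0,P_0,B)$ in $\mathcal G$. This does not
affect \eqref{eq:oracle} or the laws of the $\tau_k$.

\emph{One step.} Let $E_k=Z_{t_k}-Z^*_{t_k}=(x,q)$, and put $p=q-x$,
$\tau=\tau_k$ and $\Gamma_k=\int_{t_k}^{t_{k+1}}\Xi_t\,dt$. By
\eqref{eq:semigroup},
\[
 \Delta:=x_\tau-X_\tau=x+\vartheta_{\tau-t_k}p+\alpha,\qquad
 \alpha=\int_{t_k}^\tau\vartheta_{\tau-t}\nabla U(X_t)\,dt,
\]
and $|\alpha|^2\le\lambda^2\kappa h^3\Gamma_k$. Define
$\Phi(t)=e^{(t_{k+1}-t)\mathsf M}(0,\nabla U(X_t))$ and
\[
 D=\nabla U(x_\tau)-\nabla U(X_\tau),\quad
 \nu=\hat g_k-\nabla U(x_\tau),\quad
 \zeta=\Phi(\tau)-\frac1h\int_{t_k}^{t_{k+1}}\Phi(t)\,dt .
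\]
Variation of constants gives
\[
 E_{k+1}=e^{h\mathsf M}E_k-h\,e^{(t_{k+1}-\tau)\mathsf M}(0,D+\nu)-h\zeta .
\]
The function $\Phi$ is Lipschitz, with
$|\Phi'|\le2\lambda|\nabla U(X_t)|+\kappa\lambda|P_t|$ almost everywhere. Thus
$|\Phi'|^2\le5\lambda^2\kappa\Xi_t$ and $|\zeta|^2\le5\lambda^2\kappa h\Gamma_k$.

Let $\E_k$ denote expectation given the history before $\tau$ is drawn. Then
$\E_k\zeta=0$, and $\nu$ is centered given $\tau$ as well. By symmetry of
$e^{t\mathsf M}$ and \eqref{eq:semigroup},
\[
 \ip{e^{h\mathsf M}E_k}{e^{(t_{k+1}-\tau)\mathsf M}(0,D)}=\ip{\Delta+\beta}{D},
 \qquad
 \beta=(1-\vartheta_{\tau-t_k}-\vartheta_{h+t_{k+1}-\tau})\,p-\alpha,
\]
and $|\beta|^2\le2|p|^2+2|\alpha|^2$. Therefore
\[
 \E_k|E_{k+1}|^2\le|e^{h\mathsf M}E_k|^2
 +\E_k\bigl[-2h\ip{\Delta+\beta}D+2h^2|D|^2+2h^2|\zeta|^2\bigr]+\frac{h^2A}{n_k}.
\]
We bound the terms as follows.
\begin{itemize}[leftmargin=*]
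\item Strong convexity and cocoercivity give
$\ip\Delta D\ge\frac12|\Delta|^2+\frac1{2\kappa}|D|^2$. Also
$\ip\beta D\ge-\kappa|\beta|^2-\frac1{4\kappa}|D|^2$. Since $h\le1/(4\kappa)$,
\[
 -2h\ip{\Delta+\beta}D+2h^2|D|^2\le-h|\Delta|^2+4\kappa h(|p|^2+|\alpha|^2).
\]
\item Since $4\lambda h\le1$, we have
$|e^{h\mathsf M}E_k|^2=|E_k|^2-\frac12(1-e^{-4\lambda h})|p|^2
\le|E_k|^2-\lambda h|p|^2$.
\item Each of $x$ and $q$ has the form $\Delta+sp-\alpha$ with $|s|\le1$. Hence
$|\Delta|^2\ge\frac16|E_k|^2-|p|^2-|\alpha|^2$.
\end{itemize}
The total coefficient of $|p|^2$ is $h(4\kappa+1-\lambda)\le0$. The terms in
$\alpha$ and $\zeta$ sum to at most
$5\kappa h|\alpha|^2+2h^2|\zeta|^2\le11\lambda^2\kappa h^3\Gamma_k$. We conclude that
\[
 \E_k|E_{k+1}|^2\le(1-h/6)|E_k|^2+275\kappa^3h^3\Gamma_k+h^2A/n_k .
\]

\emph{Summation.} Strong convexity gives $|X_0|\le r+|\nabla U(X_0)|$, so
$|E_0|^2\le3|X_0|^2+2|P_0|^2\le6(r^2+\kappa H)$. Iterating the recursion and
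using \eqref{eq:batches},
\[
 \E|E_M|^2\le6e^{-T/6}(r^2+\kappa H)+275\kappa^3h^3TH+\frac{\delta^2}{24}
 \le\frac{\delta^2}8 .
\]
Indeed, the choices of $T$ and $M$ make each of the first two terms at most
$\delta^2/24$. Markov's inequality finishes the proof.
\end{proof}

Apply Lemma~\ref{lem:refine} conditionally on $(X_0,P_0,B)$, with $\xi=X_T$.
Its cost bound does not require $\mathcal G$, so we obtain the following.

\begin{proposition}[Smoothed sampling]\label{prop:smooth}
From any incoming history, a point whose conditional law is within $2\eta$ of
$\pi_U*\N(0,I)$ in TV can be generated with at most
$C(A/\eta+\kappa d^{1/3}\Lambda_\eta^{10/3})$ expected queries.
\end{proposition}

\subsection{Removing the smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $k=\lceil\log_2(\kappa d/\eps^2)\rceil$. Consider the reference process
$Y_i=X+2^{-i/2}G_i$, $0\le i\le k$, where $X\sim\pi$ and the $G_i$ are
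independent standard Gaussians. Given $Y_0,\dots,Y_{i-1}$, the vector $2^{i/2}X$
has potential
\[
 U_i(y)=V(2^{-i/2}y)+\sum_{l<i}2^{l-1}|2^{-i/2}y-Y_l|^2 ,
\]
and $2^{i/2}Y_i$ has law $\pi_{U_i}*\N(0,I)$. The function $U_i$ is $1$-strongly
convex and $(1+\kappa2^{-i})$-smooth. One query to $V$ gives a reply for $U_i$
with variance at most $2^{-i}A$.

Put $r_0=8(k+1)(r+2\sqrt d)/\eps$. If $|Y_l|\le r_0$ for all $l<i$, the
minimizer of $U_i$ has norm at most $|\nabla U_i(0)|\le\kappa r+2^{k/2}r_0$.
The algorithm generates $Y_0,\dots,Y_k$ in turn by
Proposition~\ref{prop:smooth}, using this radius and $\eta_i=2^{-i/2}\eps/20$.
It outputs $Y_k$, except that it stops and outputs $0$ as soon as some
$|Y_i|>r_0$.

\emph{Accuracy.} Coupling stage by stage with the reference process fails with
probability at most $\sum_i2\eta_i\le0.35\eps$. Integration by parts gives
$\E|X-x_\star|^2\le\E\ip{\nabla V(X)}{X-x_\star}=d$. So $\E|Y_i|\le r+2\sqrt d$
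in the reference process, and it leaves $\B(0,r_0)$ with probability at most
$\eps/8$.

For $z\in\R^d$, the relative entropy of $X$ with respect to $X+z$ is
$\E[V(X-z)-V(X)]\le\kappa|z|^2/2$, because $\E\nabla V(X)=0$. By Pinsker's
inequality and convexity of TV, the reference $Y_k$ is within
$\frac12\sqrt{\kappa d2^{-k}}\le\eps/2$ of $\pi$. The three errors sum to less
than $\eps$.

\emph{Cost.} We have $k\le C\Lambda$, and the logarithm in
Proposition~\ref{prop:smooth} is at most $C\Lambda$ at every stage. The expected
number of queries is at most
\[
 C\sum_{i=0}^k\Bigl(\frac{2^{-i/2}A}{\eps}
 +(1+\kappa2^{-i})d^{1/3}\Lambda^{10/3}\Bigr)
 \le\frac{CA}\eps+C\kappa d^{1/3}\Lambda^5 .\qedhere
\]
\end{proof}

\section{Proof of the polynomial bound}\label{app:poly}

Throughout this appendix, $D=21(d+2)$ and $\rho=10\sqrt d\,(d+1)$. We use four
classical facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
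\item If the uniform law on a convex body $P$ has mean $c$ and covariance
$\mathsf S^2$, with $\mathsf S$ positive definite, then
$c+\mathsf S\B\subseteq P\subseteq c+(d+1)\mathsf S\B$ \cite[Theorem~4.1]{KLS}.
\item A real log-concave variable with mean $0$ and variance $1$ exceeds
$t\ge0$ with probability at least $1/e-t$ \cite[Lemmas~5.4 and~5.5]{LV}.
\item Let $e^{-W}$ be continuous and log-concave on a convex body of diameter
$\Delta$, and split the body into two polyhedral parts. The integral of $e^{-W}$
over their interface is at least $2/\Delta$ times the smaller of its integrals
over the two parts \cite{DF}.
\item Consider a finite lazy reversible chain with stationary law $\varpi$ and
conductance at least $\Phi$. After $n$ steps from any state, its law $\nu_0$
satisfies $|\nu_0(z)/\varpi(z)-1|\le(1-\Phi^2/2)^n/\min\varpi$ for all $z$ \cite{SJ}.
\end{enumerate}

\subsection{Rounding level by level}

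\begin{lemma}[Rounding]\label{lem:round}
For $0<\eta<1$, a procedure making at most $\poly\,(\log(2\kappa r)+A/\eta)$
queries returns $c\in\R^d$ and an invertible matrix $\Sh$. With probability at
least $1-\eta$, and almost surely if $A=0$, the function
$F(u)=V(c+\Sh u)-V(c)$ satisfies
\begin{equation}\label{eq:round}
 F\le D\text{ on }\B,\qquad F\ge-D,\qquad
 F(u)\ge\frac{|u|}{2\rho}-D-2,\qquad \|\Sh\|\le\sqrt{2D}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K_\ell=\{x\in\B(0,r+2):V(x)-V(x_\star)\le\ell\}$. Then
$\mathcal K_\ell\subseteq\B(x_\star,\sqrt{2\ell})$. By convexity,
$\vol\mathcal K_{t\ell}\le t^d\vol\mathcal K_\ell$ for $t\ge1$.

We maintain a shrinking convex body $P$, with $c,\mathsf S$ as in (F1) and
$\Sh=\mathsf S/(10\sqrt d)$. Thus $P\subseteq c+\rho\Sh\B$. The invariant at the
end of level $\ell$ is
\begin{equation}\label{eq:invariant}
 \mathcal K_\ell\subseteq P,\qquad c+\Sh\B\subseteq\mathcal K_{D\ell}.
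\end{equation}
Initially $P=\B(0,r+2)$. This satisfies \eqref{eq:invariant} for the least power
of two $\ell_0\ge2\kappa(r+1)^2$, since $\mathcal K_{\ell_0}=P$. We then process
the levels $\ell=\ell_0/2,\ell_0/4,\dots,1$.

A \emph{round} at level $\ell$ computes a mean $\hat g$ of $n_\ell$ replies at
each of the $2d$ points $z=c\pm\mathsf Se_i/10$. If $|\mathsf S\hat g|\ge20\ell$
for some $z$, it intersects $P$ with $\{y:\ip{\hat g}{y-z}\le2\ell\}$ for one
such $z$, and a new round begins. Otherwise the level ends. We allow
$N_0=\lfloor6d\log(2D\rho)\rfloor+1$ rounds per level and return $(0,I)$ if
these do not suffice. Call a batch \emph{accurate} if
$|\mathsf S(\hat g-\nabla V(z))|\le\ell/(d+2)$.

Suppose all batches are accurate, and that \eqref{eq:invariant} holds for
$2\ell$ at the start of level $\ell$. By (F1), $|\mathsf S^{-1}(y-z)|\le d+2$
for $y\in P$. For $y\in\mathcal K_\ell\subseteq P$, convexity gives
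$\ip{\nabla V(z)}{y-z}\le\ell$, and hence $\ip{\hat g}{y-z}\le2\ell$. So cuts
preserve $\mathcal K_\ell$.

Each cut removes $\{y\in P:\ip{\hat g}{y-c}>|\mathsf S\hat g|/5\}$, which by
(F2) has at least $1/6$ of the volume. At the start of the level,
$\vol P\le\rho^d\vol\mathcal K_{2D\ell}\le(2D\rho)^d\vol\mathcal K_\ell$. Hence
there are fewer than $N_0$ cuts. In the last round every test point satisfies
\[
 V(z)-V(x_\star)\le\ip{\nabla V(z)}{z-x_\star}\le21\ell(d+2)=D\ell .
\]
The convex hull of the test points contains $c+\Sh\B$. This proves
\eqref{eq:invariant} for $\ell$.

By \eqref{eq:invariant} for $2\ell$, the body $P$ lies in a ball of radius
$2\rho\sqrt{D\ell}$ throughout level $\ell$. So
$\|\mathsf S\|\le2\rho\sqrt{D\ell}$. Given that all earlier batches were
accurate, a batch is therefore inaccurate with probability at most
$4\rho^2D(d+2)^2A/(n_\ell\ell)$. Choose
\[
 n_\ell=\max\Bigl\{1,\Bigl\lceil
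 \frac{32dN_0\rho^2D(d+2)^2A}{\eta\sqrt\ell}\Bigr\rceil\Bigr\}.
\]
The total failure probability is at most $\sum_\ell\eta/(4\sqrt\ell)\le\eta$,
and it is zero if $A=0$. The cost is at most $2dN_0\sum_\ell n_\ell$, which has
the stated order.

Finally, \eqref{eq:invariant} for $\ell=1$ gives the first, second and fourth
bounds in \eqref{eq:round}. Let $u_\star$ minimize $F$. Since
$\B(x_\star,\sqrt2)\subseteq\B(0,r+2)$, the set $\{F\le F(u_\star)+1\}$ is the
preimage of $\mathcal K_1$, so it lies in $\rho\B$. For $t=F(u)-F(u_\star)$ it
contains both $u_\star$ and $u_\star+(u-u_\star)/(1+t)$. Hence
$|u|\le\rho+2\rho(1+t)$, which gives the third bound.
\end{proof}

\subsection{Probes and a Lipschitz minorant}

Until Appendix~\ref{app:complete}, assume \eqref{eq:round} and put
$Z=\int e^{-F}$. For $u\in\R^d$, the function
\[
 w_u(s)=\ip{\nabla F(su)}u=\ip{\nabla V(c+s\Sh u)}{\Sh u},\qquad0\le s\le1,
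\]
is nondecreasing and $\kappa|\Sh u|^2$-Lipschitz, with integral $F(u)$.
Convexity and $F(-u/|u|)\le D$ give $w_u(0)\ge-D|u|$.

A \emph{probe} of $w_u$ at $s$ with \emph{width} $\theta>0$ returns
$w_u(s)+\theta\Theta$, where $\Theta$ is a fresh variable with density
$(1-|t|)_+$. Its \emph{weight} is $|\Sh u|/\theta$. We first build an exact
sampler that uses probes, and afterwards simulate the probes with the oracle.

Put $K=2(D+d)$, $G=K+D$, and
\[
 W(u)=\min_{t\ge1}\bigl\{tF(u/t)+K(t-1)\bigr\}.
\]
The minimum is attained because $F\ge-D$ and $K>D$.

\begin{lemma}[Minorant]\label{lem:W}
The function $W$ is convex and $G$-Lipschitz. Moreover $W(0)=0$, $W\le F$, and
$\int e^{-W}\le2eZ$.
\end{lemma}

\begin{proof}
The perspective $tF(u/t)$ is jointly convex, so $W$ is convex. Clearly $W\le F$
and $W(0)=0$. For $v\ne0$, convexity gives
\[
 (t+|v|)F\Bigl(\frac{u+v}{t+|v|}\Bigr)\le tF(u/t)+|v|F(v/|v|)\le tF(u/t)+D|v| .
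\]
Hence $W(u+v)\le W(u)+G|v|$.

Since $F(0)=0$, the map $t\mapsto tF(u/t)$ is nonincreasing. If $t_*$ attains
the minimum, then for $t_*\le t\le t_*+1/K$,
\[
 W(u)+1\ge tF(u/t)+K(t-1)\ge F(u/t)+(K-D)(t-1).
\]
Thus $e^{-W(u)}\le eK\int_1^\infty e^{-F(u/t)-(K-D)(t-1)}\,dt$. Integrating in
$u$ and using $t^d\le e^{d(t-1)}$ gives $\int e^{-W}\le eKZ/(K-D-d)=2eZ$.
\end{proof}

Let $\mathcal Q=[-R,R]^d$ with $R=C_1d^4$, where the absolute constant $C_1$ is
fixed below. Divide $\mathcal Q$ into $m_0^d$ congruent cubic cells, where
$m_0=\lceil2RG\sqrt d\rceil$. Write $a$ for their side length, $\Omega$ for the
set of their centers, and $\theta_0=m_0^{-d}$. On each cell, $W$ varies by at
most $1$.

\begin{lemma}[Table entries]\label{lem:table}
For $z\in\Omega$, a number $\widehat W(z)$ that surely satisfies
$|\widehat W(z)-W(z)|\le1$ can be computed from $\poly$ probes of total weight
$\poly$.
\end{lemma}

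\begin{proof}
Write $\varphi(s)=F(sz)$ and $H=K+GR\sqrt d$. Then
\[
 W(z)+K=\min_{0<s\le1}\frac{\varphi(s)+K}{s}\le H .
\]
Since $\varphi+K\ge1$, a minimizer $s_*$ is at least $1/H$. Put
$m=\lceil16H^2\rceil$, $\Sigma_k=\frac1m\sum_{i=1}^kw_z(i/m)$, and
\[
 \widetilde W=\min_{1\le k\le m}\frac{\Sigma_k+K}{k/m}-K .
\]
Monotonicity gives $\Sigma_k\ge\varphi(k/m)$, so $\widetilde W\ge W(z)$.

For the converse, take $k=\lfloor ms_*\rfloor-1\ge1$. The function $w_z+D|z|$ is
nonnegative and nondecreasing, and $(k+1)/m\le s_*$. Therefore
$\Sigma_k\le\varphi(s_*)+D|z|(s_*-k/m)\le\varphi(s_*)+2H/m$. It follows that
\[
 \widetilde W+K\le\frac{\varphi(s_*)+K+2H/m}{s_*-2/m}
 \le\frac{W(z)+K+1/8}{1-1/(8H)}\le W(z)+K+\frac12 .
\]
Define $\widehat W(z)$ by replacing each $w_z(i/m)$ in $\widetilde W$ with a
probe of width $1/2$. This changes every term of the minimum by at most $1/2$.
Each of the $m$ probes has weight $2|\Sh z|\le\poly$.
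\end{proof}

\subsection{Exact sampling from the envelope}

An entry $\widehat W(z)$ is computed when first needed and then stored. Probes
use independent noise, so this is equivalent to drawing the whole table in
advance. Given the table, define
\[
 \psi(u)=\begin{cases}
 \widehat W(z)-2,&u\text{ in the cell of }z,\\
 |u|/(2\rho)-D-2,&u\notin\mathcal Q .
 \end{cases}
\]
On $\mathcal Q$ we have $W-4\le\psi\le W$. Hence, on all of $\R^d$,
\begin{equation}\label{eq:psi}
 \psi(u)\le\min\{F(u),G|u|\}.
\end{equation}
Polar integration gives
\begin{equation}\label{eq:tail}
 \int_{\mathcal Q^c}(1+|u|)^2e^{-\psi}\,du
 \le e^{D+2-R/(4\rho)}(C\rho d)^{d+2}\vol\B\le\frac{\theta_0Z}2 .
\end{equation}
The last step holds for a sufficiently large absolute constant $C_1$. Indeed
$Z\ge e^{-D}\vol\B$ and $R/(4\rho)\ge C_1d^{5/2}/80$, while the logarithms of
all remaining factors are $O(d\log(C_1d))$. By Lemma~\ref{lem:W},
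\begin{equation}\label{eq:mass}
 Z\le\int e^{-\psi}\le(2e^5+1)Z .
\end{equation}

\begin{lemma}[Envelope sampling]\label{lem:envelope}
Conditionally on the table, a point with density exactly proportional to
$e^{-\psi}$ can be drawn while reading $\poly$ entries in expectation.
\end{lemma}

\begin{proof}
Let $\nu$ be the law on $\Omega\cup\{\dagger\}$ that records the cell of such a
point, with $\dagger$ standing for $\mathcal Q^c$. Let
$\varpi\propto e^{-\widehat W}$ be its conditional law on $\Omega$. By
\eqref{eq:tail} and \eqref{eq:mass}, $\nu\ge(1-\theta_0/2)\varpi$.

Consider the lazy Metropolis walk for $\varpi$ that proposes each adjacent cell
with probability $1/(4d)$. Put $\Delta=2R\sqrt d$ and
$Z_\Omega=\sum_ze^{-\widehat W(z)}$. Recall that $|\widehat W(z)-W|\le2$ on the
closed cell of $z$. So the stationary flow between adjacent cells is at least
\[
 \frac{e^{-2}a^{1-d}}{4dZ_\Omega}\int_{\text{common face}}e^{-W},
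 \qquad\text{while}\qquad
 \varpi(z)\le\frac{e^2a^{-d}}{Z_\Omega}\int_{\text{cell of }z}e^{-W}.
\]
By (F3), the conductance is at least $e^{-4}a/(2d\Delta)\ge1/\poly$. Also
$\min\varpi\ge\theta_0e^{-G\Delta-2}$. By (F4), there is a public $n_0=\poly$
such that the law $\nu_0$ after $n_0$ steps from a fixed cell satisfies
$\nu_0\le(1+\theta_0/2)\varpi$. Consequently $(1-\theta_0)\nu_0\le\nu$.

With probability $1-\theta_0$, run the walk and return its final state. With
probability $\theta_0$, read the entire table, compute $\nu$ and $\nu_0$, and
draw from $(\nu-(1-\theta_0)\nu_0)/\theta_0$. The result has law $\nu$, and at
most $n_0+2$ entries are read in expectation. Finally, draw $u$ uniformly from
the selected cell, or from the explicit density on $\mathcal Q^c$ if the state
is $\dagger$.
\end{proof}

\subsection{The acceptance coin}

\begin{lemma}[Acceptance]\label{lem:coin}
Given $u$ and a number $\psi\le\min\{F(u),G|u|\}$, probes suffice to toss a coin
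with success probability exactly $e^{\psi-F(u)-11}$. The expected number of
probes is at most $C(1+G|u|)\log(2+\kappa|\Sh u|^2)$. Their expected total
weight is at most $C(1+G|u|)|\Sh u|$.
\end{lemma}

\begin{proof}
Put $v=w_u+G|u|\ge0$ and $I=\int_0^1v=F(u)+G|u|$. A probe of $v$ means a probe
of $w_u$ plus $G|u|$. Put
\[
 \psi'=\psi+G|u|\le I,\qquad \beta=\frac1{2+2G|u|},\qquad q=1-\beta\ge\frac12 .
\]
Then $\beta\psi'\le1$. Let $m\ge1$ be the least integer with
$\kappa|\Sh u|^2q^{2m}\le1$. Set $s_i=1-q^i$ and $\theta_i=q^{-i/2}$ for
$0\le i\le m$. Let $J_i=[s_i,s_{i+1})$ for $i<m$, and $J_m=[s_m,1]$.

Probe $v$ at $s_i$ with width $\theta_i$, obtaining $\hat v_i$. Define step
functions by
\[
 v^-=\hat v_i-2\theta_i\ \text{ on }J_i,\qquad
 v^+=\begin{cases}\hat v_{i+1}+2\theta_{i+1}&\text{on }J_i,\ i<m,\\
 \hat v_m+2\theta_m+q^{-m}&\text{on }J_m .\end{cases}
\]
Monotonicity, and the Lipschitz bound on $J_m$, give $v^-+1\le v\le v^+-1$. Let
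$I^\pm=\int_0^1v^\pm$, and consider the noiseless sums
\[
 I_0^-=\sum_{i\le m}|J_i|\,v(s_i),\qquad
 I_0^+=\sum_{i<m}|J_i|\,v(s_{i+1})+|J_m|\,v(s_m)+1\ge I .
\]
We have $|J_i|=\beta q^i$ for $i<m$ and $|J_m|=q^m$. Shifting the index and
using $v\ge0$ gives $qI_0^+\le I_0^-+1$. Also $\sum_i|J_i|\theta_i\le3$ and
$\theta_{i+1}\le\sqrt2\,\theta_i$. Hence $I^-\ge I_0^--9$ and $I^+\le I_0^++13$.

It follows that $I^-\ge qI-10\ge\psi'-11$. Thus $x:=I^--\psi'+11$ is
nonnegative, and
\[
 I^+-I^-\le\frac\beta q\,(I^-+10)+23\le2\beta(\psi'+x)+23\le x+25 .
\]

Reject immediately with probability $1-e^{-x}$. Otherwise draw a Poisson process
on $[0,1]$ with intensity $v^+-v^-$. At each of its points $s$, probe $v$ with
width $1$, obtaining $\hat v\in[v^-(s),v^+(s)]$. Mark the point with probability
$(\hat v-v^-(s))/(v^+(s)-v^-(s))$. Accept if no point is marked.

Probes are unbiased and independent, so the marked points form a Poisson process
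of intensity $v-v^-$. The acceptance probability is therefore
$e^{-x}e^{-(I-I^-)}=e^{\psi-F(u)-11}$, whatever the values of the $\hat v_i$.

The expected number of Poisson probes is at most $e^{-x}(x+25)\le25$, and each
has weight $|\Sh u|$. There are $m+1\le2+\beta^{-1}\log(1+\kappa|\Sh u|^2)$ grid
probes. Their total weight is $|\Sh u|\sum_iq^{i/2}\le2|\Sh u|/\beta$.
\end{proof}

\begin{proposition}[Exact sampling with probes]\label{prop:ideal}
Under \eqref{eq:round}, probes suffice to sample exactly from $e^{-F}/Z$. The
expected number of probes is at most a public bound $N_1=\poly\log(2\kappa)$.
Their expected total weight is at most a public bound $\mathcal W=\poly$.
\end{proposition}

\begin{proof}
A trial starts a new table, draws $u$ by Lemma~\ref{lem:envelope}, and tosses
the coin of Lemma~\ref{lem:coin} with $\psi=\psi(u)$. This is allowed by
\eqref{eq:psi}. Given any table, an accepted point has density $e^{-F}/Z$. By
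\eqref{eq:mass}, the acceptance probability is at least $e^{-11}/(2e^5+1)$.
By \eqref{eq:tail}, $\E(1+|u|)^2\le\poly$. Hence Lemmas~\ref{lem:table},
\ref{lem:envelope} and~\ref{lem:coin} give bounds of the stated form for one
trial. The trials are independent and identically distributed, so Wald's
identity completes the proof.
\end{proof}

\subsection{Simulating probes and completing the proofs}\label{app:complete}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $\eta=\eps/3$, $n=A\mathcal W/\eta$ and $N_2=N_1+n\mathcal W$. Run
Lemma~\ref{lem:round}, then run the sampler of Proposition~\ref{prop:ideal}, and
output $c+\Sh u$.

A probe of $w_u$ at $s$, with width $\theta$ and weight $\omega$, is simulated
as follows. Average $n'=\max\{1,\lceil n\omega\rceil\}$ replies at $c+s\Sh u$,
take the inner product with $\Sh u$, and add a fresh $\theta\Theta$. The
algorithm halts with output $0$ if it would exceed $N_2/\eta$ queries after
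rounding. It also halts with output $0$ if an instruction is undefined, for
example a probability outside $[0,1]$. Each trial makes a query, so the
algorithm terminates.

\emph{One probe.} The simulated value is $w_u(s)+\theta(e+\Theta)$. Given the
history, $\E e=0$ and $\E e^2\le A\omega^2/n'$. Let $\phi(t)=(1-|t|)_+$, whose
second derivative is a measure of total variation $4$. Taylor's formula gives
\[
 \int|\phi(t-e)-\phi(t)+e\phi'(t)|\,dt\le2e^2 .
\]
The linear term vanishes in expectation. So the conditional TV distance between
the simulated and ideal probes is at most $\E e^2$. This is zero if $A=0$, and
at most $A\omega/n$ otherwise.

\emph{The whole run.} Suppose that rounding succeeds. Couple the actual run with
an ideal run, using the same internal choices and a maximal coupling at each
probe. The runs make identical probes up to and including the first
disagreement. Summing the conditional bounds shows that a disagreement occurs
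with probability at most $\eta$.

Charge $1+n\omega$ to each ideal probe. The total charge has expectation at most
$N_2$, so it exceeds $N_2/\eta$ with probability at most $\eta$. If rounding
succeeds, no disagreement occurs, and the charge is within this cap, then the
two outputs coincide. The TV error is thus at most $3\eta=\eps$.

\emph{Cost.} If rounding succeeds and no disagreement occurs, the number of
queries after rounding is at most the ideal charge. The complementary event has
probability at most $2\eta$, and on it the number is at most $N_2/\eta$. The
expected cost after rounding is therefore at most
\[
 3N_2=3N_1+\frac{9\mathcal W^2A}{\eps}\le\poly\Bigl(\log(2\kappa)+\frac A\eps\Bigr).
\]
Adding the cost of Lemma~\ref{lem:round} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
The upper bound is Theorem~\ref{thm:poly}. For the lower bound, add the
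inequalities of Theorem~\ref{thm:OW}. When $r<64$, the term $\log r$ is absorbed
by $\log(1+\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
As in \cite{OW}, one exact query supplies a radius, because
$|x_\star|\le|\nabla V(0)|\le\kappa|x_\star|$. Take
$r=\max\{1,|\nabla V(0)|\}$. When $A=0$, rounding succeeds almost surely and
each probe is simulated exactly by one query. Run the sampler of
Proposition~\ref{prop:ideal} without a cap. Its output is exact, and the total
expected cost is at most
$\poly\log(2\kappa r)\le\poly\,[\log(1+\kappa)+\log(1+|x_\star|)]$.
Since $|x_\star|=\sqrt\mu\,|x_f^\star|$, this is the stated bound.
\end{proof}

\end{document}
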